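# A short proof of the representation theorem for double multiplicative Poisson vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fairon and Valeri proved that a double multiplicative Poisson vertex algebra induces a multiplicative Poisson vertex algebra on each of its representation spaces. We give a self-contained proof with no calculation in matrix indices. The bracket is obtained by applying the universal property of the representation algebra twice, and the Jacobi identity by applying the product rule twice. We also give a short proof of their classification theorem in two variables, and extend its explicit list to any number of shifts.

## 1. The theorem and earlier proofs

Let $\Bbbk$ be a commutative ring, and let $A$ be a unital associative $\Bbbk$-algebra with an automorphism $S$, acting diagonally on tensor powers. We suppress sums and write $t=t'\otimes t''$ for $t\in A\otimes A$. Put
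$$t^\sigma=t''\otimes t',\qquad btc=bt'\otimes t''c,\qquad b*t*c=t'c\otimes bt''.$$

A *double multiplicative $\lambda$-bracket* [CW, FV] is a bilinear map $⟦a_\lambda b⟧=\sum_n (a_{(n)}b)\lambda^n\in (A\otimes A)[\lambda^{\pm1}]$ such that

- **(A1)** $⟦Sa_\lambda b⟧=\lambda^{-1}⟦a_\lambda b⟧$ and $⟦a_\lambda Sb⟧=\lambda S⟦a_\lambda b⟧$;
- **(A2)** $⟦a_\lambda bc⟧=⟦a_\lambda b⟧c+b⟦a_\lambda c⟧$;
- **(A3)** $⟦ab_\lambda c⟧=\sum_n\lambda^n\big((a_{(n)}c)*S^nb+S^na*(b_{(n)}c)\big)$.

It makes $A$ a *double multiplicative Poisson vertex algebra* if also

- **(A4)** $⟦a_\lambda b⟧=-\sum_n\lambda^nS^n(b_{(-n)}a)^\sigma$;
- **(A5)** $⟦a_\lambda⟦b_\mu c⟧⟧_L-⟦b_\mu⟦a_\lambda c⟧⟧_R-⟦⟦a_\lambda b⟧_{\lambda\mu}c⟧_L=0$.

Here $⟦a_\lambda t⟧_L=⟦a_\lambda t'⟧\otimes t''$, $\ ⟦a_\lambda t⟧_R=t'\otimes⟦a_\lambda t''⟧$, and
$$⟦t_\lambda c⟧_L=\sum_n\lambda^n\,(t'_{(n)}c)'\otimes S^nt''\otimes(t'_{(n)}c)''.$$

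For a commutative algebra $\mathcal O$, the same axioms define *multiplicative $\lambda$-brackets* and *multiplicative Poisson vertex algebras* [DSKVW]. In that case the values lie in $\mathcal O[\lambda^{\pm1}]$, both bimodule structures are multiplication, and the symbols $\sigma,L,R$ are erased.

The representation algebra $A_N$ is the commutative algebra with generators $a_{ij}$ ($a\in A$, $1\le i,j\le N$) and with the relations saying that $a\mapsto(a_{ij})$ is a unital algebra homomorphism. It has the automorphism $S(a_{ij})=(Sa)_{ij}$.

**Theorem A** ([FV, Theorem 5.1]). *Let $A$ carry a double multiplicative $\lambda$-bracket, and let $N\ge1$.*

*(a) There is a unique multiplicative $\lambda$-bracket on $A_N$ with*
$$\{a_{ij}\,{}_\lambda\, b_{kl}\}=\sum_n(a_{(n)}b)'_{kj}\,(a_{(n)}b)''_{il}\,\lambda^n .$$

*(b) If $A$ is a double multiplicative Poisson vertex algebra, then $A_N$ is a multiplicative Poisson vertex algebra.*

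In [FV], $\Bbbk$ is a field of characteristic zero and $S$ has infinite order. Neither assumption is needed here.

### Earlier proofs

Fairon and Valeri define the bracket on generators and check the relations of $A_N$ in indices. For the Jacobi identity they first rewrite (A5), using their Lemma 3.11. They then match two lists of six double sums, each carrying six matrix indices (their Lemma 5.2). Tan and Zheng [TZ, Theorem 3.13] recently extended (b) to pseudoalgebras, again by checking the relations and the Jacobi identity on matrix entries.

Alternatively, one can remove $\lambda$ and deduce (b) from Van den Bergh's theorem on double Poisson algebras [VdB, Propositions 1.2 and 7.5.2]; compare [FV, Corollary 5.5]. This moves the work into that theorem. Since that theorem assumes skewsymmetry, it does not give (a) as stated.

Van den Bergh's proof has been recast in terms of coalgebras by Turaev [T] and by Olshanski and Safonkin [OS, §2]. The latter is the simplest complete account I know. It has four stages:

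1. Prove four identities for an operator on the tensor square of the matrix coalgebra, using matrix units.
2. Define a bracket on an auxiliary symmetric algebra.
3. Match six terms of its Jacobiator by moving permutations between tensor factors.
4. Show that the ideal of relations is a Poisson ideal.

### What is new

The idea is to insert a matrix $X$ between the two factors of a double bracket, and to **let $X$ have entries in $A_N$**. Multiplication for the inner bimodule structure is then absorbed into $X$. This has two consequences.

- Each Leibniz rule says that a certain matrix-valued map on $A$ is a derivation. So the bracket exists by the universal property, with no auxiliary algebra, no ideal and no use of skewsymmetry.
- The Hamiltonian vector field of a bracket of two generators is a sum of two such insertions. The Jacobi identity then follows from the one-line formulas (5) and (6). Their terms are already those of the double Jacobi identity, so no permutations of triple tensors are needed.

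Several ingredients are known. Step 0 is the correspondence of [GK], [DSKVW] and [FV, Proposition 3.14], which we reprove. The universal property is classical. That double derivations give matrices of vector fields is in [VdB, §7], and writing matrix entries as traces is standard (see [S, §3.3.2]). The entries of identity (7) are Van den Bergh's formula for the Jacobiator. The contribution is the short route to these statements. Section 2 uses no outside result.

## 2. Proof of Theorem A

### Step 0. Removing $\lambda$

Call a bilinear map $⟦-,-⟧:A\times A\to A\otimes A$ *equivariant* if $⟦Sa,Sb⟧=S⟦a,b⟧$. Call it *local* if, for each $a,b$, only finitely many $⟦S^na,b⟧$ are nonzero. The axioms without $\lambda$ are

- **(B2)** $⟦a,bc⟧=⟦a,b⟧c+b⟦a,c⟧$;
- **(B3)** $⟦ab,c⟧=⟦a,c⟧*b+a*⟦b,c⟧$;
- **(B4)** $⟦a,b⟧=-⟦b,a⟧^\sigma$;
- **(B5)** $J(a,b,c):=⟦a,⟦b,c⟧⟧_L-⟦b,⟦a,c⟧⟧_R-⟦⟦a,b⟧,c⟧_L=0$.

Here $⟦a,t⟧_L=⟦a,t'⟧\otimes t''$, $\ ⟦a,t⟧_R=t'\otimes⟦a,t''⟧$, and $⟦t,c⟧_L=⟦t',c⟧'\otimes t''\otimes⟦t',c⟧''$.

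**Lemma 1.** *The formula*
$$⟦a_\lambda b⟧=\sum_n\lambda^n⟦S^na,b⟧\tag{1}$$
*is a bijection from local equivariant maps to maps satisfying (A1). Under it, (A$i$) is equivalent to (B$i$) for each $i=2,\dots,5$. The same holds in the commutative setting.*

*Proof.* The first half of (A1) says that $a_{(n)}b=(S^na)_{(0)}b$. This is (1) with $⟦a,b⟧=a_{(0)}b$. The second half then says that $⟦S^na,Sb⟧=S⟦S^{n-1}a,b⟧$, which is equivariance.

The coefficients of $\lambda^n$ in (A2), (A3) and (A4) are (B2) at $(S^na,b,c)$, (B3) at $(S^na,S^nb,c)$, and (B4) at $(S^na,b)$. Finally,
$$⟦⟦a_\lambda b⟧_{\lambda\mu}c⟧_L=\sum_{p,n}\lambda^{p+n}\mu^n⟦S^n⟦S^pa,b⟧,c⟧_L=\sum_{m,n}\lambda^m\mu^n⟦⟦S^ma,S^nb⟧,c⟧_L ,$$
so the coefficient of $\lambda^m\mu^n$ in (A5) is $J(S^ma,S^nb,c)$. For the commutative case, erase $\sigma,L,R$. ∎

From now on $⟦-,-⟧$ is the map corresponding to the given $\lambda$-bracket.

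### Step 1. The bracket

Put $\mathcal O=A_N$. In matrix expressions, $a\in A$ stands for $(a_{ij})\in M_N(\mathcal O)$, and derivations of $\mathcal O$ act on matrices entrywise. For $X,Y\in M_N(\mathcal O)$ define, extending linearly,
$$(a\otimes b)[X]=aXb,\qquad (a\otimes b\otimes c)[X,Y]=aXbYc.$$

We use the universal property of $\mathcal O$ in the following form.

> **(U)** Let $W$ be an $\mathcal O$-module, and let $\delta:A\to M_N(W)$ be linear with $\delta(ab)=\delta(a)b+a\delta(b)$. Then there is a unique derivation $\mathcal O\to W$ with $a_{ij}\mapsto\delta(a)_{ij}$.

Indeed, $a\mapsto a+\varepsilon\delta(a)$ is a homomorphism into matrices over the commutative algebra $\mathcal O\oplus\varepsilon W$, where $\varepsilon^2=0$. It induces a homomorphism $\mathcal O\to\mathcal O\oplus\varepsilon W$, whose $\varepsilon$-part is the required derivation.

By (B2), the map $c\mapsto⟦a,c⟧[X]$ satisfies the hypothesis of (U) with $W=\mathcal O$. So there is $H_{a,X}\in\operatorname{Der}\mathcal O$ with
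$$H_{a,X}(c)=⟦a,c⟧[X]\qquad(c\in A).\tag{2}$$
It is $\mathcal O$-linear in $X$. Hence $H_{a,X}=\operatorname{tr}(\Theta_aX)$ for a unique matrix $\Theta_a\in M_N(\operatorname{Der}\mathcal O)$, which is linear in $a$.

By (B3), $⟦ab,c⟧[X]=⟦a,c⟧[bX]+⟦b,c⟧[Xa]$. Thus $H_{ab,X}=H_{a,bX}+H_{b,Xa}$. By cyclicity of the trace, this says
$$\Theta_{ab}=\Theta_a\,b+a\,\Theta_b .$$
So (U) applies again, now with $W=\operatorname{Der}\mathcal O$. It gives a derivation $\mathcal O\to\operatorname{Der}\mathcal O$, $f\mapsto H_f$, which sends the matrix $a$ to $\Theta_a$. Therefore
$$\{f,g\}:=H_f(g)$$
is a derivation in each argument.

Fix constant matrices $X,Y\in M_N(\Bbbk)$, and put
$$f=\operatorname{tr}(aX),\qquad g=\operatorname{tr}(bY),\qquad t=⟦a,b⟧.$$
Then $H_f=H_{a,X}$, and (2) gives
$$\{f,g\}=\operatorname{tr}(t'Xt''Y).\tag{3}$$
For the matrix units $X=E_{ji}$ and $Y=E_{lk}$, this reads
$$\{a_{ij},b_{kl}\}=t'_{kj}\,t''_{il}.\tag{4}$$

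The bracket is equivariant, because $S^{-1}\{S-,S-\}$ is a biderivation with the same values (4) on generators.

It is also local. Any two elements $r,s\in\mathcal O$ are polynomials in the entries of finitely many $a_1,\dots,a_m\in A$. For large $|n|$ all $⟦S^na_p,a_q⟧$ vanish, and then $\{S^nr,s\}=0$ by (4).

By Lemma 1, $\{r_\lambda s\}=\sum_n\lambda^n\{S^nr,s\}$ is a multiplicative $\lambda$-bracket. It has the required values by (4). It is unique because the Leibniz rules determine it from its values on generators. This proves (a).

### Step 2. Skewsymmetry and the Jacobi identity

Assume (B4) and (B5), and keep $f,g,t$ as above. By (3) and (B4),
$$\{g,f\}=-\operatorname{tr}(t''Yt'X)=-\{f,g\}.$$
Such elements generate $\mathcal O$, so the biderivation $\{-,-\}$ is skewsymmetric.

Apply the derivation $H_f$ to the product $H_g(c)=⟦b,c⟧'\,Y\,⟦b,c⟧''$:
$$H_fH_g(c)=⟦a,⟦b,c⟧⟧_L[X,Y]+⟦a,⟦b,c⟧⟧_R[Y,X].\tag{5}$$
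Applying the derivation $H$ to the product (3) gives $H_{\{f,g\}}=H_{t',\,Xt''Y}+H_{t'',\,Yt'X}$. Since $t^\sigma=-⟦b,a⟧$, this means
$$H_{\{f,g\}}(c)=⟦⟦a,b⟧,c⟧_L[X,Y]-⟦⟦b,a⟧,c⟧_L[Y,X].\tag{6}$$
From (5) subtract the same formula with $(a,X)$ and $(b,Y)$ exchanged, and then subtract (6):
$$\big([H_f,H_g]-H_{\{f,g\}}\big)(c)=J(a,b,c)[X,Y]-J(b,a,c)[Y,X]=0.\tag{7}$$

So the Jacobiator $([H_f,H_g]-H_{\{f,g\}})(h)$ vanishes when $f,g,h$ are generators. For arbitrary $f,g,h\in\mathcal O$ it is a derivation in $h$, and by skewsymmetry it is the cyclic sum of $\{f,\{g,h\}\}$. It is therefore a derivation in each argument, and vanishes identically. Lemma 1 now gives (A4) and (A5) on $\mathcal O$. This proves (b). ∎

**Remark.** If locality is omitted throughout, the same proof gives Theorem A for the non-local brackets of [FV, §7.1], whose values are bilateral series in $\lambda$.

## 3. The classification in two variables

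This section is not needed for Theorem A. It treats the classification theorem highlighted in the introduction of [FV].

Let $\Bbbk$ be a field and $F=\Bbbk\langle u_n,v_n:n\in\mathbb Z\rangle$. Let $S$ raise indices by one, and write $u=u_0$, $v=v_0$. Consider a skewsymmetric double multiplicative $\lambda$-bracket on $F$ with
$$⟦u_\lambda u⟧=⟦v_\lambda v⟧=0,\qquad ⟦u_\lambda v⟧=\sum_kg_k\lambda^k .$$

Fairon and Valeri reduce its Jacobi identity to six families of quadratic equations, with sixteen unknowns for each $k$ [FV, Proposition 4.11]. When a single $g_k$ occurs, they solve these by cases [FV, Theorem 4.14]. We avoid the quadratic system and obtain all solutions at once. I have not found the resulting list for several shifts in the literature.

**Theorem B.** *The Jacobi identity holds if and only if there are scalars $\alpha,\beta,\gamma,\delta$ and $\kappa_k$ such that*
$$g_k=\kappa_k\,(\alpha vu_k+\beta v+\gamma u_k+\delta)\otimes(\alpha u_kv+\beta v+\gamma u_k+\delta)\quad\text{for all }k,$$
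*where $\alpha\delta=\beta\gamma$ if two or more $\kappa_k$ are nonzero.*

This contains [FV, Theorem 4.14]. For a single shift $k$, the family above is stable under translating $u$ and $v$ by scalars. If $\alpha\ne0$, a translation removes $\beta$ and $\gamma$. If $\alpha=0$ and $(\beta,\gamma)\neq(0,0)$, a translation removes $\delta$. So $g_k$ becomes a multiple of $1\otimes1$, or a nonzero multiple of one of
$$v\otimes v,\qquad u_k\otimes u_k,\qquad (v+\gamma u_k)^{\otimes2}\ \ (\gamma\ne0),\qquad (vu_k+\delta)\otimes(u_kv+\delta).$$
These are their five cases. They are mutually exclusive because translations preserve the top-degree part of $g_k$.

### Reduction to generators

We use the standard fact that, under (B2)–(B4), it suffices to check $J=0$ on generators, up to cyclic order [VdB, Proposition 2.3.1]. To see this, put $\tau(x\otimes y\otimes z)=z\otimes x\otimes y$. Then (B4) gives
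$$J(a,b,c)=⟦a,⟦b,c⟧⟧_L+\tau⟦b,⟦c,a⟧⟧_L+\tau^2⟦c,⟦a,b⟧⟧_L,$$
so $J(a,b,c)=\tau J(b,c,a)$. Also $J(a,b,cd)=J(a,b,c)d+cJ(a,b,d)$, because the first two terms of (B5) produce the same cross term $⟦a,c⟧'\otimes⟦a,c⟧''⟦b,d⟧'\otimes⟦b,d⟧''$ with opposite signs.

By Lemma 1, $⟦u_m,v_n⟧=S^ng_{m-n}$. By equivariance, the Jacobi identity amounts to $J(u_k,u_l,v)=J(v_k,v_l,u)=0$ for all $k,l$. With $D_k=⟦u_k,-⟧$, the first family reads
$$(D_k\otimes1)g_l=(1\otimes D_l)g_k\qquad(k,l\in\mathbb Z).\tag{8}$$

We may assume that $K=\{k:g_k\ne0\}$ is nonempty. Let $P_k,Q_k$ be the smallest subspaces of $F$ with $g_k\in P_k\otimes Q_k$. Then $g_k=\sum_ip_{ki}\otimes q_{ki}$ for suitable bases of $P_k$ and $Q_k$. Put $U=\Bbbk\langle u_n:n\in\mathbb Z\rangle$.

**Lemma 2.** *Equations (8) hold if and only if, for all $k,l$, we have $P_l\subset vU+U$ and $Q_k\subset Uv+U$, and*
$$da=cb\quad\text{whenever } va+b\in P_l,\ \ cv+d\in Q_k,\ \ a,b,c,d\in U.$$

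*Proof.* Assume (8). We obtain the inclusions by looking at extreme indices and degrees, as in [FV]. The ring $E=F\otimes F^{\rm op}$ is a domain, since it is the algebra of a product of two free monoids, and that monoid can be totally ordered.

Let $\partial_n:F\to E$ be the linear map sending a word to the sum of $w_1\otimes w_2$ over its factorizations $w_1v_nw_2$. Distinct words and factorizations give distinct terms, so nothing cancels. For $p\in P_l$, (B2) and (8) give
$$D_kp=\sum_n(\partial_np)\cdot S^ng_{k-n}\ \in\ P_k\otimes F ,$$
with products taken in $E$.

Suppose $n$ is the largest index with $\partial_np\ne0$, and take $k=n+\max K$. Exactly one summand is nonzero, so $k\in K$ and $n\le0$. Likewise the smallest such index is at least $0$. Hence $\partial_np=0$ for $n\neq 0$, and $(\partial_0p)\cdot g_k\in P_k\otimes F$.

Take $k\in K$. Degree in the first tensor factor is additive in $E$, and on $P_k\otimes F$ it is at most that of $g_k$. So $\partial_0p\in1\otimes F$, which means $p\in vU+U$. The mirror argument, starting from $D_lQ_k\subset F\otimes Q_l$, gives $Q_k\subset Uv+U$.

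Now suppose the inclusions hold, and write $p_{lj}=va_j+b_j$ and $q_{ki}=c_iv+d_i$. The difference of the two sides of (8) is
$$\sum_{i,j}p_{ki}\otimes(q_{ki}a_j-c_ip_{lj})\otimes q_{lj}=\sum_{i,j}p_{ki}\otimes(d_ia_j-c_ib_j)\otimes q_{lj}.$$
This vanishes exactly when every middle factor does. ∎

### Proof of Theorem B

Since $⟦v_{-k},u⟧=-S^{-k}g_k^\sigma$, Lemma 2 also describes the family $J(v_k,v_l,u)=0$. For this, exchange $u$ and $v$, and use $(S^{-k}Q_k,S^{-k}P_k)$ as the pair of subspaces with index $-k$. The two sets of inclusions together say
$$P_k\subset\operatorname{span}(1,v,u_k,vu_k),\qquad Q_k\subset\operatorname{span}(1,v,u_k,u_kv).\tag{9}$$
The substitution $u_k\mapsto x$, $v\mapsto y$ embeds each of these spans in the commutative ring $\Bbbk[x,y]$. Denote it by a bar.

Under (9), the equation $da=cb$ involves only the words $1,u_k,u_l,u_ku_l$, so it may be read in commuting variables. It then says that $(ay+b)/(cy+d)$ does not depend on $y$. Let $x_k,y_k$ be independent commuting variables. The Jacobi identity is thus equivalent to (9) together with the following condition, for all $k,l\in K$ and all nonzero $p\in P_l$, $q\in Q_k$:
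$$\frac{\bar p(x_l,y)}{\bar q(x_k,y)}\ \text{ is independent of }y,\qquad\frac{\bar p(x,y_l)}{\bar q(x,y_k)}\ \text{ is independent of }x.\tag{10}$$

For $k=l$, (10) says that $\bar p/\bar q$ is constant. Equivalently, $\bar P_k$ and $\bar Q_k$ are the same line, spanned by some $\pi_k=a_k(x)y+b_k(x)$. This proves the theorem when $|K|=1$.

For $k\ne l$, the first half of (10) says
$$[a_k(x_k):b_k(x_k)]=[a_l(x_l):b_l(x_l)].$$
The variables are independent, so this point of the projective line is constant and is the same for all $k\in K$. Equivalently, $\pi_k=\varphi(y)\psi_k(x)$ with a common factor $\varphi$. The second half of (10) then says that the $\psi_k$ are proportional.

So for $|K|\ge2$, (10) holds exactly when all $\pi_k$ are multiples of one polynomial $\alpha xy+\beta y+\gamma x+\delta$ of the form $\varphi(y)\psi(x)$. Such a factorization exists if and only if $\alpha\delta=\beta\gamma$. ∎
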